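\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Sk}{\mathsf{Sk}}
\DeclareMathOperator{\GL}{GL}
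\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\dist}{dist}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\cross}{\mathrm{cr}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}

\title[Quantum local Langlands in families]{A quantum local Langlands correspondence in families for metaplectic covers of $\GL(r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\wt G$ be a tame metaplectic cover of $\GL_r(F)$, where $F$ is a local field of residual characteristic $p$. Whittaker models for $\wt G$ are not unique, and the natural endomorphisms of the Whittaker functor form a non-commutative ring. We determine this ring on the representations attached to any simple character, with coefficients in any $\ol\ZZ[1/p]$-algebra.

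First we attach to the tame Weil group a skein algebra, defined as the trace of Frobenius on the affine Schur category at a root of unity. We prove that it quantizes the ring of invariant functions on the scheme of tame Langlands parameters. Secondly we prove that it is the endomorphism ring of the Whittaker functor. This is a metaplectic form of the theorem of Helm and Moss. It classifies the generic irreducible representations containing the simple character in every characteristic other than $p$. For covers of large degree it describes the whole Hecke algebra of the simple character up to Morita equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $F$ be a non-archimedean local field of residual characteristic $p$, and let $G=\GL_r(F)$. For a smooth representation $\pi$, write $\Wh(\pi)$ for its coinvariants with respect to a non-degenerate character of a maximal unipotent subgroup. The local Langlands correspondence in families was conjectured by Emerton and Helm \cite{EH} and proved by Helm and Moss \cite{He,HM}. It can be read as a computation of the natural endomorphisms of $\Wh$. Block by block, and with integral $\ell$-adic coefficients, they form the ring of invariant functions on the scheme of Langlands parameters. In this form the correspondence also governs congruences and $\ell$-modular representations.

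Now let $\wt G$ be an $n$-fold Brylinski--Deligne cover of $G$ with $p\nmid n$. Zou \cite{Z1} extended the simple types of Bushnell and Kutzko \cite{BK} to $\wt G$. He constructed all its complex cuspidal representations and related the blocks of simple types to affine Hecke algebras. One would like to describe the same representations integrally and in terms of the Weil group, as Helm and Moss did for $G$.

The first obstacle is that Whittaker models for $\wt G$ are not unique \cite{KP}. The ring $\End(\Wh)$ is not commutative, so it is not a ring of functions on a space of parameters. The earlier results on it that we know have complex coefficients.
\begin{itemize}
\item Brubaker, Buciumas and Bump \cite{BBB} found that intertwining operators act on the Whittaker spaces of unramified principal series through the $R$-matrix of a quantum affine algebra.
\item Gao, Gurevich and Karasiewicz \cite{GGK1,GGK2} computed the pro-$p$ Iwahori part of the Gelfand--Graev representation. For suitable covers of $\GL_r$ they identified the endomorphisms of its Iwahori part with an affine Schur algebra. Buciumas and Lai \cite{BL} described the endomorphisms of the pro-$p$ Iwahori part for Savin's cover.
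\item Zou \cite{Z2} studied the Gelfand--Graev representation as a module over the Hecke algebra of a simple type.
\end{itemize}

Geometry suggests the shape of an answer. Passing to a cover should replace the dual group by a quantum group at a root of unity \cite{Ga,BP}. The tame Weil group resembles the fundamental group of a torus, and the quantization of the character variety of a surface is its skein algebra \cite{BBJ}. We construct a skein algebra for the tame Weil group and prove that it is $\End(\Wh)$.

\subsection{Main results and proofs}

Let $R_0$ be the integral closure of $\ZZ[1/p]$ in $\CC$, and let $R$ be a commutative $R_0$-algebra. Let $q$ be a power of $p$, and let $\zeta,\xi\in R_0$ be $(q-1)$-th roots of unity. In Section \ref{secskein} we define an $R$-algebra
$$\Sk_m(q;\zeta,\xi)_R .$$
We start from the affine Schur category with Hecke parameter $\zeta$, which is an algebraic model for webs in an annulus. The $q$-th power map of the annulus induces an endofunctor of this category, and we take its trace. This amounts to gluing the two ends of a cylinder by a map of degree $q$, which gives a space with fundamental group $\langle\sigma,\tau\mid\sigma^{-1}\tau\sigma=\tau^q\rangle$. Finally we impose that the rank is $m$. The parameter $\xi$ twists the product. No $p$-adic group enters the definition.

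Let $(\mathbf c,\mathbf d)$ be the parameters of $\wt G$ as in \cite[\S4.2]{Z1}, and fix an injective character $\epsilon:\mu_n\to R_0^\times$. Let $\theta$ be a simple character attached to a maximal simple stratum $[\mathfrak a,u,0,\beta]$, possibly null, and let $(J^1,\eta)$ be its Heisenberg representation \cite[\S5]{Z1}. Put $E=F[\beta]$ and $m=r/[E:F]$. Let $q$ be the cardinality of the residue field of $E$, let $\varpi$ be a uniformizer of $E$, and let $\tau_1\in E^\times$ have order $q-1$. Using Hilbert symbols, put
\begin{equation}\label{eqparam}
\zeta=\epsilon\big((\tau_1,\varpi)_{n,E}\big)^{-\mathbf d},\qquad
\xi=\epsilon\big((\mathrm N_{E/F}\tau_1,\mathrm N_{E/F}\varpi)_{n,F}\big)^{2\mathbf c+\mathbf d}.
\end{equation}
Let $\Rep_\theta(\wt G)$ be the category of smooth $R[\wt G]$-modules which are subquotients of direct sums of copies of
$$I_\theta=\ind_{\mu_n\times J^1}^{\wt G}(\epsilon\otimes\eta).$$
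For $R=\CC$ it contains the blocks of all the simple types of \cite{Z1} built from transfers of $\theta$.

\begin{theorem}[\emph{cf.} Theorem \ref{thmdepthzero}, Section \ref{secdepth}]\label{thmmain}
The functor $\Wh$ on $\Rep_\theta(\wt G)$ is represented by a direct summand $X_\theta$ of $I_\theta$, and there is an isomorphism of $R$-algebras
$$\Sk_m(q;\zeta,\xi)_R\cong\End_{\wt G}(X_\theta).$$
Thus the skein algebra, acting on the right, is the full ring of natural endomorphisms of $\Wh$. It is free over $R$.
\end{theorem}

Let $\cX_m$ be the $R_0$-scheme of pairs $(\sigma,\tau)\in\GL_m\times\GL_m$ with $\sigma^{-1}\tau\sigma=\tau^q$. It is the scheme of tame Langlands parameters of $\GL_m(E)$.

\begin{theorem}[\emph{cf.} \S\ref{subclassical}]\label{thmclassical}
Taking traces gives an isomorphism $\Sk_m(q;1,1)_{R_0}\cong\cO(\cX_m)^{\GL_m}$.
\end{theorem}

For instance, if $n$ is a power of a prime $\ell$, then $\zeta\equiv\xi\equiv1$ modulo every prime above $\ell$. The two theorems then exhibit $\End(\Wh)$ as a flat, in general non-commutative, lift of the reduction of $\cO(\cX_m)^{\GL_m}$. For this reason it matters that we invert neither $n$ nor any prime other than $p$.

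\begin{corollary}\label{cormain}
\begin{enumerate}
\item Let $R$ be an algebraically closed field of characteristic different from $p$. Then $\Wh$ induces a bijection from the classes of generic irreducible genuine representations of $\wt G$ containing $\theta$ to the classes of simple right $\Sk_m(q;\zeta,\xi)_R$-modules.
\item Suppose that $1-\zeta^i\in R^\times$ for $0<i<m$. Then $\End_{\wt G}(I_\theta)$ is Morita equivalent to $\Sk_m(q;\zeta,\xi)_R$, and every irreducible genuine representation containing $\theta$ is generic.
\end{enumerate}
\end{corollary}

In characteristic zero the condition in (2) reads $n/\gcd(n,\mathbf d)\geq m$. For genericity of complex representations of covers of large degree, see \cite{GWZ,Ka}.

We outline the proof of Theorem \ref{thmmain}. The skein algebra is generated by classes $[f]_k$, where $f$ is a symmetric Laurent polynomial in $k$ variables. We show that it is spanned over $R_0$ by certain standard products, and that over $\CC$ its positive part has quadratic relations. These relations are controlled by a Lefschetz trace on the cohomology of Grassmannians. In depth zero we define Hecke operators $E_k(f)$ supported on minuscule double cosets. A Mackey computation gives them the same quadratic relations, so $[f]_k\mapsto E_k(f)$ is a homomorphism. A comparison of leading terms over $R_0$ shows that it is bijective. For a general simple character we lift to $\wt G$ a Hecke algebra isomorphism of Chinello \cite{Ch}.

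The idea of obtaining parameters as a trace of Frobenius comes from the categorical Langlands program, see \cite{BCHN}. An untwisted analogue for a topological torus is \cite{LNY}.

\begin{remark}
We treat tame covers, and one simple character at a time. Cuspidal supports involving several endo-classes are not considered, nor is the relation with Weissman's $L$-group. For $n=1$ and $\theta$ trivial, $[f]_k$ acts by a trace of Frobenius on the $k$-th exterior power of the usual Langlands parameter (Proposition \ref{proplinear}). This trace and that of Theorem \ref{thmclassical} are weighted by different units depending on inertia. So our isomorphism is normalized differently from that of Helm and Moss.
\end{remark}

\subsection{Structure of the article}

Section \ref{secprelim} recalls facts on finite general linear groups. Section \ref{secskein} constructs the skein algebra and proves Theorem \ref{thmclassical}. Section \ref{seczero} treats depth zero. Section \ref{secdepth} treats an arbitrary simple character and completes the proofs.

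\section{Preliminaries}\label{secprelim}

Both algebras in Theorem \ref{thmmain} commute with extension of scalars, so we work over $R_0$ unless stated otherwise. Finitely generated projective $R_0$-modules are free. Pro-$p$ subgroups and unipotent subgroups lift uniquely to a tame cover, and we identify them with their lifts. Zero parts of compositions are allowed and ignored.

Let $\Omega_k$ be the set of multisets of $k$ complex roots of unity of order prime to $p$ which are stable under $x\mapsto x^q$. We write unions additively. If $\alpha_o$ denotes the multiplicity in $\alpha$ of an orbit $o$ of $x\mapsto x^q$, put
$$\langle\alpha,\beta\rangle=\prod_o\binom{\alpha_o+\beta_o}{\alpha_o}_{q^{-|o|}},$$
a product of Gaussian binomial coefficients. For a composition $\mu$, put
$$\cB_k=R_0[x_1^{\pm1},\dots,x_k^{\pm1}]^{\fS_k}\big/\big(f(x)-f(x^q)\big)_f,\qquad\cB_\mu=\bigotimes_i\cB_{\mu_i}.$$
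The set of complex points of $\cB_k$ is $\Omega_k$.

Fix a non-trivial character of $\FF_q$. It defines a non-degenerate character $\ol\psi$ of the upper unipotent subgroup of $\GL_k(\FF_q)$. Let $\Gamma_k$ be the induced Gelfand--Graev representation over $R_0$, with canonical generator $v_k$, and put $\Gamma_\mu=\boxtimes_i\Gamma_{\mu_i}$. Fix a generator $\tau$ of tame inertia, that is, a norm-compatible system of generators $\tau_d\in\FF_{q^d}^\times$ extending $\tau_1$. We label a character of $\FF_{q^d}^\times$ by its value at $\tau_d$. We use three known results.
\begin{enumerate}
\item[(G1)] (\cite{Gr,Ze}) We have $\Gamma_k\otimes\CC=\bigoplus_{\alpha\in\Omega_k}\pi_\alpha$, with the $\pi_\alpha$ irreducible and distinct, and $\pi_\alpha\otimes(\chi\circ\det)=\pi_{\chi(\tau_1)\alpha}$. The representation $\pi_\alpha\boxtimes\pi_\beta$ occurs in a Jacquet module of $\pi_\delta$ exactly when $\delta=\alpha+\beta$. With $C_\alpha=\prod_o\GL_{\alpha_o}(\FF_{q^{|o|}})$, we have $\dim\pi_\alpha=|\GL_k(\FF_q)|_{p'}|C_\alpha|_p/|C_\alpha|_{p'}$. Hence
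\begin{equation}\label{eqdim}
\binom{|\alpha|+|\beta|}{|\alpha|}_q\dim\pi_\alpha\,\dim\pi_\beta=\langle\alpha,\beta\rangle\dim\pi_{\alpha+\beta}.
\end{equation}
\item[(G2)] (\cite[\S1]{LS}, after work of Helm and Moss) Letting $f$ act on $\pi_\alpha$ by $f(\alpha)$ defines an isomorphism $\cB_k\cong\End(\Gamma_k)$. In particular $\cB_k$ is finite free over $R_0$, and $\cB_k\otimes\CC$ is the ring of functions on $\Omega_k$.
\item[(G3)] (\cite{HL}) Let $\cN,\cN'$ be the unipotent radicals of two parabolic subgroups of $\GL_k(\FF_q)$ with a common Levi factor. For every representation $V$ over $R_0$, the averaging operator $e_{\cN'}:V^{\cN}\to V^{\cN'}$ is bijective.
\end{enumerate}

\section{The skein algebra of the tame Weil group}\label{secskein}

\subsection{The affine Schur category}

We define the affine Schur category by vanishing conditions, in the manner of \cite{GKV}. For other descriptions see \cite{MS,SSW}, and for annular webs see \cite{CK}. We use only the definition given here.

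Put $\ZZ_t=\ZZ[t^{\pm1}]$ and $P=\ZZ_t[x_1^{\pm1},\dots,x_N^{\pm1}]$. For a composition $\mu$ of $N$, let $P^\mu$ be the ring of invariants of the Young subgroup $\fS_\mu$. Let $A=(A_1,\dots,A_s)$ be an ordered partition of $\{1,\dots,N\}$ of type $\mu$. For $f\in P^\mu$, let $f(A)\in P$ be obtained by substituting the variables indexed by $A_i$ in the $i$-th block. By Galois theory, every $P^{(N)}$-linear map $D:P^\mu\to P^\nu$ has a unique $\fS_N$-equivariant matrix with entries in $\mathrm{Frac}(P)$:
$$(Df)(B)=\sum_AD(B,A)f(A).$$

Let $O(A)$ be the set of pairs $(i,j)$ such that $i$ lies in an earlier block of $A$ than $j$. Put
$$\Delta_A=\prod_{(i,j)\in O(A)}(x_j-x_i),\qquad
\eu(B,A)=\frac{\prod_{(i,j)\in O(B)\setminus O(A)}(x_j-tx_i)}{\prod_{(i,j)\in O(A)\setminus O(B)}(x_j-x_i)}.$$
Let $\dist(B,A)$ be the size of the symmetric difference of $O(A)$ and $O(B)$. Let $P^{B,A}$ be the ring of invariants of the common stabilizer of $A$ and $B$. We say that $C$ lies \emph{between} $A$ and $B$ if $O(A)\cap O(B)\subset O(C)\subset O(A)\cup O(B)$. This is equivalent to $\dist(B,C)+\dist(C,A)=\dist(B,A)$, and it implies $\eu(B,C)\eu(C,A)=\eu(B,A)$.

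\begin{lemma}\label{lempoles}
We have $\Delta_AD(B,A)\in P$. If $D(B,(ij)A)=0$, then $D(B,A)$ has no pole along $x_i=x_j$.
\end{lemma}

\begin{proof}
The sum $\sum_{A'}D(B,A')h(A')$ lies in $P$ for every $h$ in the $P$-algebra spanned by the functions $A'\mapsto f(A')$. For the first claim take
$$h(A')=\prod_b\ \prod_{i\in A'_b}\ \prod_{j\in A_{b+1}\cup\dots\cup A_s}(x_j-x_i),$$
which is $\Delta_A$ at $A$ and zero elsewhere. For the second, choose for each $A''\notin\{A,(ij)A\}$ an $f$ with $f(A'')\not\equiv f(A)$ modulo $x_i-x_j$, and let $h$ be the product of the functions $f(\cdot)-f(A'')$.
\end{proof}

\begin{definition}
The objects of the category $\cS$ are the compositions. A morphism between two compositions $\mu,\nu$ of $N$ is a $P^{(N)}$-linear map $D:P^\mu\to P^\nu$ such that $D(B,A)$ vanishes along $x_j=tx_i$ for every $(i,j)\in O(B)\setminus O(A)$.
\end{definition}

The condition is stable under composition, since by Lemma \ref{lempoles} there are no poles along these divisors. Multiplication by an element of $P^\mu$ is a morphism. If $\nu$ refines $\mu$, the \emph{split} $\mu\to\nu$ and the \emph{merge} $\nu\to\mu$ have entries $\eu$ on the pairs related by refinement, and zero elsewhere. The first is a multiplication and the second is a divided difference operator, so both are morphisms.

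We say that $D$ has \emph{symbol} $(B,A;g)$ if $D(B,A)=g\eu(B,A)$, and $D(B',A')=0$ for every pair with $\dist(B',A')\geq\dist(B,A)$ which is not conjugate to $(B,A)$.

\begin{proposition}\label{propsymbol}
\begin{enumerate}
\item If $\dist(B,A)$ is maximal among the non-zero entries of a morphism $D$, then $D(B,A)\in P^{B,A}\eu(B,A)$.
\item If $C$ lies between $A$ and $B$, the composite of morphisms with symbols $(B,C;g')$ and $(C,A;g'')$ has symbol $(B,A;g'g'')$.
\item Every $(B,A;g)$ with $g\in P^{B,A}$ is the symbol of a composite of splits, merges and multiplications.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $(i,j)\in O(A)\cap O(B)$. Exchanging $i$ and $j$ in $A$ lowers $|O(A)\cap O(B)|$. Indeed $(i,j)$ is lost, and for each third index $k$ the joint contribution of $\{i,k\}$ and $\{j,k\}$ does not increase. Hence $D(B,(ij)A)=0$. By Lemma \ref{lempoles} the poles of $D(B,A)$ are among those of $\eu(B,A)$. The definition of a morphism supplies the zeros.

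(2) By the triangle inequality, an entry at distance at least $\dist(B,A)$ receives contributions only from triples $(B',C',A')$ such that $C'$ lies between $A'$ and $B'$, and $(B',C')$, $(C',A')$ are conjugate to $(B,C)$, $(C,A)$. Conjugate such a triple so that $C'=C$. No pair inside a block of $C$ lies in $O(A')\cap O(B')$. So each block of $C$ can be enumerated with the $A'$-index weakly increasing and the $B'$-index weakly decreasing. Both multisets of indices are prescribed, so these triples form one orbit. The common stabilizer of $A$ and $B$ fixes $C$, so only $C$ contributes to the entry $(B,A)$.

(3) We use (2) and induction on the distance. The claim is clear if one of $A,B$ refines the other. Otherwise consider the refinement of $A$ by the order of $B$, and that of $B$ by the order of $A$. Both lie between $A$ and $B$, and both have ring of invariants $P^{B,A}$. If one of them differs from $A$ and $B$, we factor through it. If not, $A$ and $B$ have the same blocks. We then factor through the merge of two adjacent blocks of $A$ whose order is reversed in $B$.
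\end{proof}

By descending induction on the distance, $\cS$ is generated by splits, merges and multiplications. In particular it is monoidal under concatenation of compositions and tensor product of operators.

\subsection{Cell rings}

Write $\nu\succ\mu$ if $\nu$ is lexicographically greater than $\mu$ and has no more parts than $\mu$. Let $\cI_\mu\subset\End(\mu)$ be the ideal spanned by the morphisms which factor through some $\nu\succ\mu$.

Let $\lambda=(\lambda_1\geq\dots\geq\lambda_s)$ be a partition of $N$. Let $Z_\lambda$ be the ring of invariants in $\ZZ_t[z_1^{\pm1},\dots,z_{\lambda_1}^{\pm1}]$ of the Young subgroup of $(\lambda_s,\lambda_{s-1}-\lambda_s,\dots,\lambda_1-\lambda_2)$. Identify $\{1,\dots,N\}$, row by row, with the set of boxes $(i,c)$ with $c\leq\lambda_i$, and specialize
\begin{equation}\label{eqspec}
x_{(i,c)}\mapsto t^{i-1}z_c .
\end{equation}
This gives a surjection $r_\lambda:P^\lambda\to Z_\lambda$. If $\mu$ is not a partition, put $Z_\mu=0$ and $r_\mu=0$.

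Call $A$ \emph{admissible} if each box $(i,c)$ lies in an earlier block than $(i+1,c)$. For $f\in P^\mu$, consider the function which sends an admissible $A$ of type $\mu$ to the specialization of $f(A)$. Let $L_\lambda(\mu)$ be the $Z_\lambda$-algebra spanned by these functions. It is finite over $Z_\lambda$.

\begin{lemma}\label{lemmodule}
The rule $f\mapsto Df$ makes $L_\lambda$ a functor from $\cS$ to $Z_\lambda$-modules. We have $L_\lambda(\mu)=0$ if $\mu$ is lexicographically greater than $\lambda$. We have $L_\lambda(\lambda)=Z_\lambda$, with $P^\lambda$ acting through $r_\lambda$.
\end{lemma}

\begin{proof}
The entries of $D$ can be specialized, by Lemma \ref{lempoles}. If $B$ is admissible and $A$ is not, then $D(B,A)$ specializes to zero. This proves the first claim. The first $i$ blocks of an admissible partition lie in the first $i$ rows, which gives the others.
\end{proof}

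The next proposition is a form of the cell structure of affine Schur algebras, see \cite{Cu}. Its third step replaces Garland's identity in the theory of Weyl modules \cite{CP}. We give a direct proof over $\ZZ_t$.

\begin{proposition}\label{propcell}
We have $\End(\mu)=P^\mu+\cI_\mu$ and $P^\mu\cap\cI_\mu=\ker r_\mu$.
\end{proposition}

\begin{proof}
\emph{Step 1: the first equality.} Let $A\neq B$ be of type $\mu$, and let $i$ be the first index with $A_i\neq B_i$. Then
\begin{equation}\label{eqC}
C=(A_1,\dots,A_{i-1},\,A_i\cup B_i,\,A_{i+1}\setminus B_i,\dots,A_s\setminus B_i)
\end{equation}
lies between $A$ and $B$, and its type is $\succ\mu$. The rings $P^{B,C}$ and $P^{C,A}$ together contain the symmetric functions of $A_i$, and those of every $A_a\cap B_b$ except $A_i\cap B_i$. Hence they generate $P^{B,A}$. The same holds for polynomials without negative powers. By Proposition \ref{propsymbol}, every symbol $(B,A;g)$ occurs in $\cI_\mu$. Descending induction on the distance gives the first equality.

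Lemma \ref{lemmodule} gives $P^\mu\cap\cI_\mu\subset\ker r_\mu$. It remains to prove the opposite inclusion.

\emph{Step 2: the objects $(a,b)$ and $(b,a)$ are isomorphic.} The Demazure--Lusztig operators
$$T_i=t-\frac{x_{i+1}-tx_i}{x_{i+1}-x_i}(1-s_i)$$
are automorphisms of $(1,\dots,1)$ and satisfy the braid relations. The split $S_\mu:P^\mu\to P$ is multiplication by the product $d_\mu$ of the $x_j-tx_i$, over $i<j$ in the same block. An element $f\in P$ satisfies $T_if=-f$ for all $s_i\in\fS_\mu$ exactly when $f/d_\mu$ is $\fS_\mu$-invariant. The conjugates of $d_\mu$ have no common factor, so this means that $f$ is in the image of $S_\mu$.

If $w$ exchanges the two blocks, then $T_wT_iT_w^{-1}=T_{w(i)}$ for $i\neq a$. So there is a bijection $D$ with $S_{(b,a)}D=T_wS_{(a,b)}$. For $B'$ refining $B$ we have $(S_{(b,a)}D)(B',A)=\eu(B',B)D(B,A)$, and $\eu(B',B)$ involves only pairs inside the blocks of $B$. Hence $D$ is a morphism. The same argument applies to $D^{-1}$.

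\emph{Step 3: the case $\mu=(a,b)$ with $a\geq b$.} Write $x$ and $y$ for the variables of the two blocks of the standard partition $A^0$, and put $x_I=\prod_{i\in I}x_i$. A \emph{rung} is a morphism between two-part compositions, in either direction, with entries $g\eu$ on the pairs of partitions with nested first blocks and zero elsewhere. Every invariant $g$ occurs, by composing a split, a multiplication and a merge.

Fix $k$ with $a-b<k\leq a$. Call $D\in\End(\mu)$ \emph{positive} if each $D(B,A)$ is homogeneous of degree $k$ and lies in
$$x_{A_1\cap B_2}\cdot\ZZ_t[x_1,\dots,x_N]\big[(x_i-x_j)^{-1}\big].$$
The following composite of two rungs is positive:
$$D_k(B,A)=\sum_{C_1\subset A_1\cap B_1,\ |C_1|=a-k}x_{A_1\setminus C_1}\eu(B,C)\eu(C,A).$$
It factors through $(a-k,b+k)\cong(b+k,a-k)$, so it lies in $\cI_\mu$. Replace $y$ by $\varepsilon y$ and let $\varepsilon\to0$. Then $D_k(A^0,A^0)$ tends to
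$$t^{kb}\sum_{I\subset A^0_1,\ |I|=k}x_I\prod_{j\in I,\ i\in A^0_1\setminus I}\frac{x_j-tx_i}{x_j-x_i}=t^{kb}e_k(x),$$
by \cite[III (2.2), (2.8)]{Ma}, where $e_k$ is the elementary symmetric polynomial.

Let $D$ be positive, with a non-zero entry $(B,A)$ at maximal distance and $A\neq B$. This entry is $x_{A_1\cap B_2}\,g\eu(B,A)$ for a homogeneous polynomial $g\in P^{B,A}$. Take $C$ as in \eqref{eqC}, and write $g=\sum g'g''$ with homogeneous polynomials $g'\in P^{B,C}$ and $g''\in P^{C,A}$. Compose the rungs with symbols $(B,C;x_{C_1\setminus B_1}g')$ and $(C,A;g'')$, and take the sum. The result is positive, lies in $\cI_\mu$, and has symbol $(B,A;x_{A_1\cap B_2}g)$. Its entry $(A^0,A^0)$ tends to $0$ with $\varepsilon$. Indeed each term contains a non-empty product of variables $y$, and its other factors stay bounded.

Subtracting such morphisms from $D_k$, we reach a polynomial $h_k\in P^\mu\cap\cI_\mu$, homogeneous of degree $k$, with $h_k(x,0)=t^{kb}e_k(x)$. So $\ZZ_t[x,y]^{\fS_\mu}/(h_k)_k$ is generated by the $a$ elements
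$$e_1(x),\dots,e_{a-b}(x),\ e_1(y),\dots,e_b(y).$$
Under $r_\mu$ it maps onto $\ZZ_t[z]^{\fS_b\times\fS_{a-b}}$, a polynomial ring in $a$ variables. This map is therefore an isomorphism. Inverting $e_a(x)e_b(y)$ shows that the $h_k$ generate $\ker r_\mu$.

\emph{Step 4: the general case.} If $\mu$ is not a partition, Step 2 gives $1\in\cI_\mu$. Let $\mu$ be a partition. The ring $P^\mu$ represents tuples of monic polynomials with invertible constant terms. Its quotient $Z_\mu$ imposes that each polynomial divides the preceding one, after the roots of the latter are multiplied by $t$. So $\ker r_\mu$ is generated by the kernels attached to pairs of adjacent parts, and Step 3 applies.
\end{proof}

\subsection{The trace of Frobenius}

Let $\varphi$ be the ring endomorphism $x_i\mapsto x_i^q$, $t\mapsto t^q$. Invert in $\cS$ the central elements $\prod_{i\neq j}\Phi_{p^e}(x_i/x_j)$ for $e\geq1$, where $\Phi_{p^e}$ is the cyclotomic polynomial. Then $(x_j^q-x_i^q)/(x_j-x_i)$ becomes a unit. Applying $\varphi$ to the matrix of a split or a merge therefore gives its composite with a multiplication. So $\varphi$, applied to matrices, is a monoidal endofunctor of the localized category.

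Extend scalars along $\ZZ_t\to R$, $t\mapsto\zeta$, and call the result $\cS_R$. As $\zeta^q=\zeta$, we obtain an $R$-linear endofunctor $\varphi$ of $\cS_R$. Morphisms are graded by their degree in the variables $x$. Let $\xi_*$ multiply the morphisms of degree $i$ by $\xi^i$. It commutes with $\varphi$.

\begin{definition}\label{defskein}
Put
$$\Sk^+=\bigoplus_\mu\End_{\cS_R}(\mu)\Big/\big\langle D'D-\varphi(D)D'\ :\ D:\mu\to\nu,\ D':\nu\to\mu\big\rangle .$$
Its product is $[D][D']=[D\otimes\xi_*^{|\mu|}D']$ for $D\in\End(\mu)$. For $f\in P^{(k)}\otimes R$, write $[f]_k$ for the class of multiplication by $f$. Let $\Sk_m^+$ be the quotient of $\Sk^+$ by the ideal generated by the $[f]_k$ with $k>m$. The \emph{skein algebra} $\Sk_m=\Sk_m(q;\zeta,\xi)_R$ is obtained from $\Sk_m^+$ by adjoining an inverse of $[1]_m$.
\end{definition}

Take $R=R_0$. Since $[fg]=[\varphi(g)f]$, the class of $f\in P^\mu\otimes R_0$ depends only on its image in $\cB_\mu$. The elements that we inverted are units in $\cB_\mu$, because the geometric points of $\cB_\mu$ consist of roots of unity of order prime to $p$. Let $\varphi$ act on $Z_\mu$ by $z_c\mapsto z_c^q$, and put
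$$\ol Z_\mu=(Z_\mu\otimes R_0)/(f-\varphi(f))_f .$$
For a partition $\lambda$ we have $\ol Z_\lambda=\bigotimes_i\cB_{\lambda_i-\lambda_{i+1}}$. Proposition \ref{propcell} gives the following.

\begin{corollary}\label{corspan}
Modulo the classes coming from objects $\nu\succ\mu$, every class coming from $\mu$ is of the form $[f]$ with $f\in\cB_\mu$, and $[f]$ depends only on $r_\mu(f)\in\ol Z_\mu$.
\end{corollary}

Hence the $[f]_k$ generate $\Sk^+$. For each partition $\lambda$, lift an $R_0$-basis of $\ol Z_\lambda$ to $\cB_\lambda$. We call the classes of these lifts the \emph{basic classes} of shape $\lambda$. They span $\Sk^+$, and those with $\lambda_1\leq m$ span $\Sk_m^+$.

We now construct linear forms on $\Sk^+\otimes\CC$. Let $b$ be a complex point of $\ol Z_\lambda$, and put $\ol L(\mu)=L_\lambda(\mu)\otimes_{Z_\lambda,b}\CC$. This is a functor on $\cS_\CC$. The map $\varphi$ acts on the algebras $\ol L(\mu)$, and $\varphi\circ D=\varphi(D)\circ\varphi$. It is bijective there. Indeed $\ol L(\mu)$ is a quotient of the $\fS_\mu$-invariants of $\CC[x]/((x_i^a-1)^c)_i$ for some $c$ and some $a$ prime to $p$, and $\varphi$ is an automorphism of this finite algebra. So
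$$\chi_{\lambda,b}([D])=\tr\big(D\varphi^{-1}\mid\ol L(\mu)\big)$$
is well defined. We take it to be zero if $|\mu|\neq|\lambda|$. By Lemma \ref{lemmodule} it vanishes when $\mu$ is lexicographically greater than $\lambda$, and $\chi_{\lambda,b}([f])=r_\lambda(f)(b)$ for $f\in\cB_\lambda$. Therefore \emph{the basic classes form a basis of $\Sk^+$}.

If $\lambda=(j+h,j)$, then $b$ is a pair $(\gamma,\delta)\in\Omega_j\times\Omega_h$, and we write $\chi_{\gamma,\delta}$.

\begin{lemma}\label{lemlefschetz}
For $2|\gamma|+|\delta|=k+l$ we have
\begin{equation}\label{eqchi}
\chi_{\gamma,\delta}([f]_k[g]_l)=\sum_{\alpha+\beta=\delta,\ |\alpha|=k-|\gamma|}\langle\alpha,\beta\rangle\,f(\gamma+\alpha)\,g\big(\xi^k(\zeta\gamma+\beta)\big),
\end{equation}
where $\alpha$ and $\beta$ are stable under $x\mapsto x^q$.
\end{lemma}

\begin{proof}
The first block of an admissible partition of type $(k,l)$ consists of the top boxes of the $j$ long columns and of $k-j$ of the $h$ short columns. So $\ol L(k,l)$ is the fibre at $\delta$ of $\CC[w_1^{\pm1},\dots,w_h^{\pm1}]^{\fS_{k-j}\times\fS_{l-j}}$ over the $\fS_h$-invariants. Its local factors are indexed by all decompositions $\delta=\alpha+\beta$ of multisets. They are permuted by $\varphi$, and only the stable ones contribute to the trace.

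In the coordinates $w=\omega\exp(v)$, such a factor is a tensor product, over the elements $\omega$ of $\delta$, of graded partial coinvariant algebras. These are the cohomology rings of Grassmannians, with Poincar\'e polynomials $\binom{\alpha_\omega+\beta_\omega}{\alpha_\omega}_T$. The map $\varphi$ permutes the tensor factors along the orbits $o$ and multiplies degree $i$ by $q^i$. So $\varphi^{-1}$ has trace $\langle\alpha,\beta\rangle$. A multiplication contributes only its constant term, which gives \eqref{eqchi}.
\end{proof}

\begin{proposition}\label{proppresentation}
Let $\cE$ be a $\CC$-algebra with linear maps $E_k:\cB_k\otimes\CC\to\cE$ for $k\geq0$, where $E_0(1)=1$. Suppose that there are elements $Y_{\gamma,\delta}\in\cE$ such that, for all $k,l,f,g$,
\begin{equation}\label{eqquad}
E_k(f)E_l(g)=\sum_{\gamma,\delta}\chi_{\gamma,\delta}([f]_k[g]_l)\,Y_{\gamma,\delta}.
\end{equation}
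Then $[f]_k\mapsto E_k(f)$ extends to a homomorphism $\Sk^+\otimes\CC\to\cE$.
\end{proposition}

\begin{proof}
Let $\mathsf e_\alpha$ be the class of the characteristic function of $\alpha\in\Omega_k$. Call a word $\mathsf e_{\alpha_1}\cdots\mathsf e_{\alpha_s}$ in non-empty multisets \emph{standard} if $\alpha_{i+1}\subset\zeta\xi^{|\alpha_i|}\alpha_i$ for all $i$. The standard words of shape $\lambda$ lift the characteristic functions of the points of $\ol Z_\lambda$. So the standard words form a basis of $\Sk^+\otimes\CC$.

By Corollary \ref{corspan}, a non-standard word $\mathsf e_\alpha\mathsf e_\beta$ is a linear combination of words of length at most two and of lexicographically greater shape. By descending induction on the shape, these quadratic relations reduce every word to standard words. They are therefore defining relations. Each of them is killed by all the $\chi_{\gamma,\delta}$, so it holds in $\cE$ by \eqref{eqquad}.
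\end{proof}

\subsection{The classical limit}\label{subclassical}

We prove Theorem \ref{thmclassical}. Let $\zeta=\xi=1$, and let $V$ be the tautological module of rank $m$ on $\cX_m$. Let $\upsilon_\mu$ be the product of the units $(x_j^q-x_i^q)/(x_j-x_i)$ over $i<j$ in the same block of $\mu$. The isomorphism will be
\begin{equation}\label{eqclassical}
[f]_k\mapsto\tr\big((\upsilon_{(k)}f)(\tau)\,\sigma\mid\textstyle\bigwedge^kV\big),
\end{equation}
where $x_i$ acts on $V^{\otimes k}$ by $\tau$ in the $i$-th factor. We use two known facts. The scheme $\cX_m$ is flat over $R_0$ \cite[Theorem VIII.1.3]{FS}. The ring $\cO(\cX_m)^{\GL_m}$ is generated by the coefficients of the characteristic polynomials of words in $\sigma^{\pm1},\tau^{\pm1}$, by \cite[Theorem VIII.3.6]{FS} at each $\ell\neq p$ together with \cite{Do}.

\emph{Construction.} At $t=1$ put $D^\natural(B,A)=\Delta_B^{-1}D(B,A)\Delta_A$. This replaces $\eu$ by $1$. By Proposition \ref{propsymbol}, the $D^\natural$ are exactly the equivariant matrices with entries in the localized Laurent polynomial ring. After tensoring with $\QQ$, identify $\bigwedge^\mu V=\bigotimes_i\bigwedge^{\mu_i}V$ with the space of equivariant maps from ordered partitions of type $\mu$ to $V^{\otimes N}\otimes\mathrm{sgn}$. The matrices $D^\natural$ then act on these spaces.

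We have $\varphi(\Delta_A)/\Delta_A=\upsilon_{(N)}/\upsilon_\mu(A)$ and $\sigma^{-1}x_i\sigma=x_i^q$. Hence
$$\varphi(D)^\natural=(\sigma\upsilon_\nu)^{-1}D^\natural(\sigma\upsilon_\mu)\qquad\text{for }D:\mu\to\nu .$$
So $[D]\mapsto\tr(D^\natural\sigma\upsilon_\mu\mid\bigwedge^\mu V)$ is a well-defined homomorphism on $\Sk^+$. On generators it is \eqref{eqclassical}, so its values are integral. It kills $[f]_k$ for $k>m$ and sends $[1]_m$ to a unit. It therefore extends to $\Sk_m$.

\emph{Surjectivity.} The classes $[f]_m$ and $[1]_m^{-1}$ give $\det(\sigma)^{\pm1}$ and the symmetric functions of $\tau$. Every word is conjugate to some $\tau^a\sigma^b$, and passing to its inverse reduces us to $b>0$. The trace of $\tau^a\sigma^b$ on $\bigwedge^kV$ is the trace on $(\bigwedge^kV)^{\otimes b}$ of the composite of $\sigma$, a cyclic shift, and $\tau^a$ in one factor. The composite of the last two maps is of the form $\upsilon_\mu D^\natural$.

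\emph{Injectivity.} Consider a non-zero combination $\sum_\mu[f_\mu]$ of basic classes with $\mu_1\leq m$. Let $\lambda$ be the lexicographically least shape that occurs, and choose a point $b$ with $r_\lambda(f_\lambda)(b)\neq0$. Let $L$ be the Levi subgroup of $\GL_m$ of type $(\lambda_s,\lambda_{s-1}-\lambda_s,\dots,m-\lambda_1)$. Take $\tau$ diagonal, with entries given by $b$ followed by ones. Take $\sigma=wy$, where $w\in L$ is a permutation matrix with $w^{-1}\tau w=\tau^q$ and $y$ is central in $L$.

The highest weight of $\bigwedge^\lambda V$ is the conjugate partition $\lambda'$. Suppose that a weight of $\bigwedge^\mu V$ agrees with $\lambda'$ on the centre of $L$. Its average under the Weyl group of $L$ is then $\lambda'$, so $\lambda$ dominates $\mu$. Thus $\mu=\lambda$, and the weight is $\lambda'$, which is extremal. The coefficient of $y^{\lambda'}$ in our trace is therefore a non-zero multiple of $r_\lambda(f_\lambda)(b)$. So $\Sk_m^+$ embeds in $\cO(\cX_m)$. It is then commutative, and its localization $\Sk_m$ embeds too. \qed

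\section{The depth zero case}\label{seczero}

In this section $H=\GL_m(E)$, $K=\GL_m(\mathfrak o_E)$, and $K^1$ is the pro-$p$ radical of $K$. We regard $H$ as the centralizer of $E$ in $G$, with preimage $\wt H$. By \cite[Proposition 4.2]{Z1} the cover splits over $K$, and we fix a splitting. By the same proposition there are characters $\chi_1,\chi_2$ of $\FF_q^\times$, with $\chi_1(\tau_1)=\zeta$ and $\chi_2(\tau_1)=\xi$ as in \eqref{eqparam}, such that
\begin{equation}\label{eqcomm}
\epsilon\big([\mathrm{diag}(u_1,\dots,u_m),a_k]_\sim\big)=\chi_1(u_1\cdots u_k)\,\chi_2(u_1\cdots u_m)^k
\end{equation}
for $u_i\in\mathfrak o_E^\times$. Here $a_k=\mathrm{diag}(\varpi I_k,I_{m-k})$, and $[\cdot,\cdot]_\sim$ is the commutator in the cover. Put
$$X=\ind_{\mu_n\times K}^{\wt H}(\epsilon\otimes\Gamma_m),\qquad\cE=\End_{\wt H}(X).$$

\subsection{Four operators}

For a composition $\mu$ of $m$, let $K_\mu\subset K$ be the parahoric subgroup which is block upper triangular modulo $\varpi$. For a genuine representation $\pi$, put $W_\mu=\Hom_{K_\mu}(\Gamma_\mu,\pi)$. The ring $\cB_\mu$ acts on $W_\mu$. Over $\CC$ this decomposes $W_\mu$ according to \emph{labels} in $\prod_i\Omega_{\mu_i}$. The ring $\cE$, acting on the right, is the ring of natural endomorphisms of $W_{(m)}$.

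Let $\cN$ be the upper unipotent radical of type $(a,b)$. By Mackey's formula, in which only the open double coset contributes, the rule
$$v_a\otimes v_b\mapsto e_{\cN}\,w_{a,b}\,v_{a+b},\qquad w_{a,b}=\begin{pmatrix}0&(-1)^bI_a\\I_b&0\end{pmatrix},$$
defines an isomorphism $\Gamma_{(a,b)}\cong\Gamma_{a+b}^{\cN}$. We have $(w_{a,b}\oplus I_c)w_{a+b,c}=(I_a\oplus w_{b,c})w_{a,b+c}$. So for $\nu$ refining $\mu$ we obtain embeddings $\iota:\Gamma_\nu\to\Gamma_\mu$ which are transitive. Averaging over the unipotent radical gives transitive retractions $\pr:\Gamma_\mu\to\Gamma_\nu$. Define
$$\res:W_\mu\to W_\nu,\quad h\mapsto h\circ\iota;\qquad
\cores:W_\nu\to W_\mu,\quad h\mapsto\sum_{g\in K_\mu/K_\nu}g\circ h\circ\pr\circ g^{-1}.$$
Suppose that one part is cut in two, and let $1_{\alpha,\beta}$ be the projector on the labels of the two pieces. Then
\begin{equation}\label{eqdigon}
\cores\circ1_{\alpha,\beta}\circ\res=\langle\alpha,\beta\rangle\,1_{\alpha+\beta}.
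\end{equation}
Indeed $\sum_gg\,\iota\,1_{\alpha,\beta}\,\pr\,g^{-1}$ is an equivariant endomorphism supported on $\pi_{\alpha+\beta}$, and its trace is given by \eqref{eqdim}.

Next let $\nu'$ be obtained from $\nu$ by exchanging two adjacent parts, and let $\nu''$ be obtained by merging them. Let $s$ be the permutation matrix which carries the blocks of $\nu$ to those of $\nu'$. With $\iota:\Gamma_{\nu'}\to\Gamma_{\nu''}$ and $\pr:\Gamma_{\nu''}\to\Gamma_\nu$, define
$$\cross:W_\nu\to W_{\nu'},\quad h\mapsto\sum_{g\in K_{\nu'}/(K_{\nu'}\cap sK_\nu s^{-1})}gs\circ h\circ\pr\circ(gs)^{-1}\circ\iota .$$
It exchanges the two labels. Operators $\res$, $\cores$, $\cross$ which act on disjoint sets of parts commute.

The cover enters through the fourth operator. For a character $\chi$ of $\FF_q^\times$, let $\tw_\chi$ be the automorphism $gv_k\mapsto\chi(\det g)gv_k$ of the module $\Gamma_k$. As $\det w_{a,b}=1$, it commutes with $\iota$ and $\pr$. Fix a lift $\wt\Pi$ of $\Pi=\left(\begin{smallmatrix}0&I_{m-1}\\\varpi&0\end{smallmatrix}\right)$. Then $\Pi^k$ is the product of a permutation matrix and $a_k$. For $|\mu|=k$ it conjugates $K_{(\mu,\mu')}$ onto $K_{(\mu',\mu)}$. Conjugation by $\wt\Pi^k$ changes the splitting by a character which is trivial on pro-$p$ subgroups. This character factors through the determinants of the blocks, so it is determined by \eqref{eqcomm}. It follows that
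$$\rot_k:W_{(\mu,\mu')}\to W_{(\mu',\mu)},\qquad(\rot_kh)(v'\otimes v)=\wt\Pi^k\,h\big(\tw_{\chi_1\chi_2^k}v\otimes\tw_{\chi_2^k}v'\big),$$
is a well-defined isomorphism. The formula gives the following properties.
\begin{itemize}
\item It multiplies the labels of $\mu$ by $\zeta\xi^k$, and those of $\mu'$ by $\xi^k$.
\item We have $\rot_l\circ\rot_k=\rot_{k+l}$ for $k+l\leq m$.
\item It commutes with the operators $\res$, $\cores$, $\cross$ acting inside $\mu$ or inside $\mu'$. In these sums the twisting character occurs once through a group element and once through its inverse.
\end{itemize}

For $f\in\cB_k$, acting on the first part of $(k,m-k)$, define $E_k(f)\in\cE$ by
$$E_k(f):\ W_{(m)}\xrightarrow{\res}W_{(k,m-k)}\xrightarrow{f}W_{(k,m-k)}\xrightarrow{\rot_k}W_{(m-k,k)}\xrightarrow{\cores}W_{(m)}.$$
Put $E_k=0$ for $k>m$.

\begin{theorem}\label{thmdepthzero}
The rule $[f]_k\mapsto E_k(f)$ defines an isomorphism $\Sk_m(q;\zeta,\xi)_{R_0}\cong\cE$. This algebra is free over $R_0$.
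\end{theorem}

The proof occupies the next two subsections.

\subsection{The quadratic relations}

\begin{proposition}\label{propquad}
The $E_k(f)$ satisfy \eqref{eqquad} for suitable elements $Y_{\gamma,\delta}\in\cE\otimes\CC$.
\end{proposition}

\begin{proof}
Put $Y_{\gamma,\delta}=0$ if $|\gamma|+|\delta|>m$. This settles the cases $k>m$ and $l>m$, so let $k,l\leq m$. In the product $E_k(f)E_l(g)$ the operator $E_k(f)$ acts first. We expand the middle map $\res\circ\cores:W_{(m-k,k)}\to W_{(l,m-l)}$.

The orbits of $K_{(l,m-l)}$ on $K/K_{(m-k,k)}$ are indexed by the integers $0\leq j\leq\min(k,l)$ with $z=m-k-l+j\geq0$. The $j$-th orbit is represented by the matrix $s$ attached to
$$\nu=(l-j,\,z,\,j,\,k-j),\qquad\nu'=(l-j,\,j,\,z,\,k-j),$$
and its stabilizer is $K_{\nu'}\cap sK_\nu s^{-1}$. Number the blocks in the order of $\nu'$. The unipotent blocks $(1,2)$ and $(3,4)$ lie in the radical of $sK_{(m-k,k)}s^{-1}$. The blocks $(1,3)$ and $(2,4)$ lie in the radical of $K_{(l,m-l)}$. Hence the map $\pr\circ s^{-1}\circ\iota:\Gamma_{(l,m-l)}\to\Gamma_{(m-k,k)}$ factors as
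$$\Gamma_{(l,m-l)}\xrightarrow{\pr}\Gamma_{\nu'}\xrightarrow{\pr\circ s^{-1}\circ\iota}\Gamma_\nu\xrightarrow{\iota}\Gamma_{(m-k,k)}.$$
By transitivity, the middle arrow may be computed in $\Gamma_{\nu''}$. So the $j$-th orbit contributes
$$W_{(m-k,k)}\xrightarrow{\res}W_\nu\xrightarrow{\cross}W_{\nu'}\xrightarrow{\cores}W_{(l,m-l)}.$$

Now move the restrictions to the beginning and the corestrictions to the end. Write $\rot_k=\rot_{k-j}\circ\rot_j$, and commute $\rot_{k-j}$ with $\cross$. The $j$-th term of $E_k(f)E_l(g)$ becomes
$$\cores\circ\rot_{k+l-j}\circ\cross\circ\rot_j\circ\Theta\circ\res .$$
Here $\res$ takes values in $W_{(j,k-j,l-j,z)}$, the operator $\cross$ exchanges the parts $z$ and $j$, and $\Theta$ acts on the label $(\gamma,\alpha,\beta,\cdot)$ by
$$f(\gamma+\alpha)\,g\big(\xi^k(\zeta\gamma+\beta)\big).$$
The parts $k-j$ and $l-j$ remain adjacent, and $\cross$ does not touch them. So we may merge them immediately after $\Theta$ and apply \eqref{eqdigon}. By \eqref{eqchi} this gives \eqref{eqquad}, with
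$$Y_{\gamma,\delta}=\cores\circ\rot_{|\gamma|+|\delta|}\circ\cross\circ\rot_{|\gamma|}\circ1_{\gamma,\delta}\circ\res ,$$
where $\res$ now takes values in $W_{(|\gamma|,|\delta|,z)}$. This element does not depend on $k$ and $l$.
\end{proof}

By Proposition \ref{proppresentation} we obtain a homomorphism $\Sk^+\to\cE\otimes\CC$. The ring $\cE$ is torsion-free and the $[f]_k$ generate $\Sk^+$ over $R_0$. So it induces a homomorphism $\Sk_m^+\to\cE$.

\subsection{Leading terms}\label{subleading}

An element of $\cE$ acts by $h\mapsto\sum_{x\in\wt H/\wt K}x\circ h\circ\Phi(x)$. Its \emph{kernel} $\Phi:\wt H\to\End_{R_0}(\Gamma_m)$ is compactly supported and satisfies $\Phi(gxg')=g'^{-1}\Phi(x)g^{-1}$ for $g,g'\in\wt K$. So $\cE=\bigoplus_a\cE_a$, where $a$ runs over the diagonal matrices of powers of $\varpi$ with weakly decreasing exponents.

Let $M$ be the Levi subgroup of $\GL_m(\FF_q)$ determined by $a$. Let $\nu$ be its type, and let $\cN^+,\cN^-$ be the upper and lower unipotent radicals. Evaluation at a lift of $a$ identifies $\cE_a$ with the space of maps
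$$\Gamma_m\xrightarrow{e_{\cN^-}}\Gamma_m^{\cN^-}\to\Gamma_m^{\cN^+}$$
which are $M$-equivariant up to the character given by the commutator with $a$. If such a map is bijective on $\Gamma_m^{\cN^-}$, then by (G2) it is a basis of $\cE_a$ over $\End_M(\Gamma_m^{\cN^+})=\cB_\nu$.

The kernel of $E_k(f)$ is supported over $Ka_kK$. Its value at a lift of $a_k$ is $f\circ\phi_k$, where $\phi_k$ is the composite of $e_{\cN_k^-}$ with a bijection $\Gamma_m^{\cN_k^-}\to\Gamma_m^{\cN_k^+}$. Here $M_k$ and $\cN_k^\pm$ are attached to $a_k$.

Let $\lambda$ be a partition with $\lambda_1\leq m$. Put $a=a_{\lambda_1}\cdots a_{\lambda_s}$, so that $\cB_\nu=\ol Z_\lambda\otimes\cB_{m-\lambda_1}$.

\begin{lemma}\label{lemleading}
There is a basis element $\phi_\lambda$ of $\cE_a$ over $\cB_\nu$ with the following property. For $f\in\cB_\lambda$, the image of $[f]$ in $\cE$ is $r_\lambda(f)\phi_\lambda$, modulo the $\cE_{a'}$ with $a'$ strictly below $a$ in the dominance order.
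\end{lemma}

\begin{proof}
Consider the convolution of the characteristic functions of the sets $Ka_{\lambda_i}K$. The double coset $KaK$ has coefficient $1$ in it, and all other terms are lower \cite[II.2, V.2]{Ma}. So for a suitable lift of $a$, the leading coefficient of $E_{\lambda_1}(f_1)\cdots E_{\lambda_s}(f_s)$ is $f_1\phi_{\lambda_1}\cdots f_s\phi_{\lambda_s}$. Put $\phi_\lambda=\phi_{\lambda_1}\cdots\phi_{\lambda_s}$.

Let $k$ be a part of $\lambda$, and let $\cN$ be the radical of any parabolic subgroup with Levi factor $M$. On $\Gamma_m^{\cN}$ the operator $e_{\cN_k^-}$ agrees with $e_{(\cN\cap M_k)\cN_k^-}$. By (G3), $\phi_k$ therefore maps $\Gamma_m^{\cN}$ bijectively onto $\Gamma_m^{(\cN\cap M_k)\cN_k^+}$. Any two blocks of $M$ are separated by some part $k$. So $\phi_\lambda$ maps $\Gamma_m^{\cN^-}$ bijectively onto $\Gamma_m^{\cN^+}$, and it is a basis element.

By (G3) the ring $\cB_\nu$ acts on every $\Gamma_m^{\cN}$. Moving one of its elements to the left of $\phi_k$ multiplies the first $k$ variables by $\zeta\xi^k$ and the others by $\xi^k$. The leading coefficient is thus
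$$\prod_if_i\big(\zeta^{i-1}\xi^{\lambda_1+\dots+\lambda_{i-1}}(z_1,\dots,z_{\lambda_i})\big)\cdot\phi_\lambda .$$
By \eqref{eqspec} and Definition \ref{defskein}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdepthzero}]
By Lemma \ref{lemleading}, the basic classes with $\lambda_1\leq m$ have linearly independent images. So $\Sk_m^+$ embeds in $\cE$. The element $E_m(1)=\rot_m$ is invertible, and conjugation by it only rescales the variables of $f$ in $E_k(f)$. Hence every element of $\Sk_m$ has the form $y[1]_m^{-i}$ with $y\in\Sk_m^+$, and $\Sk_m$ embeds in $\cE$.

If $\lambda_1=m$, then $\ol Z_\lambda=\cB_\nu$. These $\lambda$ correspond to the $a$ with all exponents positive, and this condition passes to lower $a'$. By Lemma \ref{lemleading} and induction, the image contains $\cE_a$ for all such $a$. Multiplication by $E_m(1)$ maps $\cE_a$ bijectively onto $\cE_{\varpi a}$, so the image is $\cE$. Finally each $\cE_a\cong\cB_\nu$ is free.
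\end{proof}

\subsection{Covers of large degree}

\begin{proposition}\label{proplarge}
Suppose that $1-\zeta^i\in R^\times$ for $0<i<m$. If $W_{(m)}(\pi)=0$, then $\pi^{K^1}=0$.
\end{proposition}

\begin{proof}
After localizing $\pi$, we may take for $R$ the localization of $R_0$ at a prime containing none of these $1-\zeta^i$. This ring is henselian. So $\cB_\mu\otimes R$, $\Gamma_\mu\otimes R$ and $W_\mu$ decompose according to the reductions of the labels. Every non-zero $R[\GL_m(\FF_q)]$-module has a non-zero derivative of positive order \cite[III.1]{Vi}. Iterating this, we see that $\pi^{K^1}=0$ once all the $W_\mu$ vanish. It is therefore enough to show that each component of each $W_\mu$ is isomorphic to a component of $W_{(m)}$.

Suppose that two adjacent reduced labels $\ol\alpha,\ol\beta$ are disjoint. Every lift of $\ol\alpha+\ol\beta$ is uniquely a sum of lifts $\alpha$ and $\beta$, and $\langle\alpha,\beta\rangle=1$. By \eqref{eqdigon}, the component $\Gamma_{\ol\alpha+\ol\beta}$ is a summand of the parabolic induction of $\Gamma_{\ol\alpha}\boxtimes\Gamma_{\ol\beta}$. By \eqref{eqdim} their ranks are equal. So we may merge, separate or exchange adjacent disjoint labels without changing the functor.

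We may thus assume that each label is a multiple of a single orbit. The first label supported on a given orbit $o$ can be moved to the front and rotated. Up to a factor common to all the labels, this replaces its orbit by $\zeta o$. The reduction of $\zeta$ has order at least $m$, so $o$ has at least $m/|o|$ distinct translates under the powers of $\zeta$. At most $m/|o|$ labels are supported on these translates. Repeating the move, we can make the labels pairwise disjoint, and then we merge them.
\end{proof}

\subsection{Comparison with the linear correspondence}

This subsection is not used in the proofs of the main results. For $u\in\cB_{(k,m-k)}$ and $\tau$ semisimple, let $u(\tau)$ act on the wedge of the eigenvectors indexed by $I$ through the scalar $u(\tau_I;\tau_{I^c})$.

\begin{proposition}\label{proplinear}
Let $n=1$. There are units $u_k\in\cB_{(k,m-k)}$ with the following property. Let $\pi$ be a generic irreducible complex representation of $H$ of depth zero. Let $(\sigma,\tau)$ be its semisimple Langlands parameter, where the Frobenius $\sigma$ corresponds to $\varpi$. Then $E_k(f)$ acts on $W_{(m)}(\pi)$ by $\tr\big((u_kf)(\tau)\,\sigma\mid\bigwedge^kV\big)$.
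\end{proposition}

\begin{proof}
Let $u_k$ be the automorphism $q^{k(m-k)/2}e_{\cN_k^-}\phi_k$ of $\Gamma_m^{\cN_k^-}$. We may replace $\pi$ by the representation induced from its cuspidal support $\rho=\rho_1\boxtimes\dots\boxtimes\rho_s$ along the lower parabolic subgroup, for which $W_{(m)}$ is a line. Let $h$ span this line and put $h_0(v)=h(v)(1)$. Let $\alpha_i$ be the label of $\rho_i$ and $\omega_i$ its central character.

In the sum over $x\in Ka_kK/K$, take $x$ in the parabolic subgroup. Group the terms by the valuations of the determinants of the diagonal blocks. Each group contributes a multiple of $h_0$. As $\rho_i$ is compactly induced from the centre times the maximal compact subgroup, this multiple is zero unless every diagonal block of $x$ is a unit or $\varpi$ times a unit. So the eigenvalue is $\sum_Ic_I\prod_{i\in I}\omega_i(\varpi)$. Here $I$ runs over the sets of blocks of total size $k$, and $c_I$ is unchanged by unramified twists.

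The eigenvalue does not depend on the order of the $\rho_i$, so to find $c_I$ we may put $I$ first. Then only $x=a_k$ contributes, and $c_I=(u_kf)(\sum_{i\in I}\alpha_i;\sum_{i\notin I}\alpha_i)$. The parameter of $\rho_i$ has $\tau$-eigenvalues $\alpha_i$. Its eigenlines are permuted cyclically by $\sigma$, with determinant $\omega_i(\varpi)$. So the stated trace is given by the same sum.
\end{proof}

\section{Arbitrary simple characters}\label{secdepth}

We return to $\wt G$ and $\theta$. Let $\kappa$ be a $\beta$-extension of $\eta$ to $J=KJ^1$, realized over $R_0$. Recall from \cite[\S5]{BK} that $J/J^1=K/K^1$, that the intertwining set of $\eta$ is $J^1HJ^1$, and that its intertwining spaces are one-dimensional. Moreover $J^1bJ^1\cap H=K^1bK^1$ for $b\in H$ \cite[Theorem 1.6.1]{BK}. Let $Q\subset J$ be the preimage of the upper unipotent subgroup of $\GL_m(\FF_q)$. Put
$$\Psi=\kappa|_Q\otimes\ol\psi,\qquad X_\theta=\ind_{\mu_n\times Q}^{\wt G}(\epsilon\otimes\Psi).$$
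As $Q$ is a pro-$p$ group, $X_\theta$ is a direct summand of $I_\theta$. It is finitely generated, and projective among genuine representations.

\subsection{The Hecke algebra}

Write $\cH(G,\eta)=\End_G(\ind_{J^1}^G\eta)$, viewed as a convolution algebra, and let $f_b$ be the characteristic function of $K^1bK^1$. Chinello \cite[\S3]{Ch} constructs over $\ol\QQ$ an isomorphism $\cH(H,K^1)\cong\cH(G,\eta)$. It sends $f_b$ to a function $\Phi_b$ supported on $J^1bJ^1$, and $\Phi_k(k)=\kappa(k)$ for $k\in K$.

\begin{proposition}\label{prophecke}
Over $R_0$ there is an isomorphism $\End_{\wt H}(\ind_{\mu_n\times K^1}^{\wt H}\epsilon)\cong\End_{\wt G}(I_\theta)$ which matches the idempotents defining $X$ and $X_\theta$. In particular $\End_{\wt G}(X_\theta)\cong\cE$.
\end{proposition}

\begin{proof}
Call $b\in H$ \emph{small} if $b\in K$ or $b=a_k^{\pm1}$. For small $b$ the set $b^{-1}K^1bK^1$ is a pro-$p$ group. Hence, for every $b'\in H$,
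\begin{equation}\label{eqsmall}
f_b*f_{b'}\ \text{is a power of $p$ times the characteristic function of}\ K^1bK^1b'K^1 .
\end{equation}

\emph{Integrality.} Multiply each $\Phi_b$ by the value at $b$ of a suitable unramified character. We may then assume that $\Phi_\varpi(\varpi)$ generates the corresponding intertwining module over $R_0$. Let $v$ be a valuation of $\ol\QQ$ over a prime different from $p$. Let $c(b)$ be the least valuation of an entry of $\Phi_b(b)$. We claim that $c=0$.

Evaluating $\Phi_b*\Phi_{b^{-1}}$ at $1$ shows that the trace of $\Phi_b(b)\Phi_{b^{-1}}(b^{-1})$ lies in $p^\ZZ$. The restrictions of $\eta$ and of its $b$-conjugate to their common domain share exactly one irreducible constituent. It has multiplicity one in each, and its dimension is a power of $p$. Over the valuation ring it splits off, and all stable lattices in it are homothetic. So the product of two primitive intertwining operators for $b$ and $b^{-1}$ is a unit times the projector on this constituent. Its trace is a unit. Hence $c(b)+c(b^{-1})=0$.

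By \eqref{eqsmall} we have $c(bb')\geq c(b)+c(b')$ for small $b$. Applying this to $b^{-1}$ gives equality. The small elements generate $H$, so $c$ is a homomorphism to $\QQ$. It vanishes on $K$ and at $\varpi$, so $c=0$. Thus the $\Phi_b$ form an $R_0$-basis of $\cH(G,\eta)$.

\emph{Lifting.} For $\tilde b\in\wt H$, the double coset $J^1\tilde bJ^1$ maps bijectively onto $J^1bJ^1$, by uniqueness of the splitting over pro-$p$ subgroups. Let $\Phi_{\tilde b}$ be the pull-back of $\Phi_b$ to it, and define $f_{\tilde b}$ in the same way. These functions form bases of $\cH(\wt G,\eta)$ and $\cH(\wt H,K^1)$.

Let $b$ be small. Then $\mathfrak a\cap b^{-1}\mathfrak ab$ is a hereditary order. The pro-$p$ radical $Q'$ of its unit group contains $J^1$ and $b^{-1}J^1b$. So $\Phi_{\tilde b}*\Phi_{\tilde b'}$ and $f_{\tilde b}*f_{\tilde b'}$ are both supported in the set $\tilde bQ'\tilde b'J^1$, which maps injectively to $G$. They are therefore the lifts to this set of $\Phi_b*\Phi_{b'}$ and $f_b*f_{b'}$, and they have the same expansion in the two bases. By the Cartan decomposition, the $f_{\tilde b}$ with $b$ small generate $\cH(\wt H,K^1)$. So $f_{\tilde b}\mapsto\Phi_{\tilde b}$ is an isomorphism of $R_0[\mu_n]$-algebras.

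Extending scalars along $\epsilon$ gives the isomorphism of the statement. It matches the idempotents because $\Phi_k(k)=\kappa(k)$.
\end{proof}

\subsection{The Whittaker functor}

\begin{proposition}\label{propwhittaker}
On $\Rep_\theta(\wt G)$ there is a natural isomorphism $\Wh(\pi)\cong\Hom_Q(\Psi,\pi)$.
\end{proposition}

We reduce the statement to known results on complex representations of $G$. The use of the restriction of a type to the mirabolic subgroup follows Pa\v sk\=unas and Stevens \cite{PS}.

\begin{proof}
Let $\cM\subset G$ be the stabilizer of the first basis vector of $E^m$. It is a mirabolic subgroup. Up to isomorphism, $\Wh$ is defined by a maximal unipotent subgroup $U\subset\cM$ and a non-degenerate character $\psi$ of $U$.

\emph{Step 1: $\Wh(\pi)\cong\Hom_{Q\cap\cM}(\Psi,\pi)$ for every genuine $\pi$.} Let $\varrho$ be a complex cuspidal representation of $\GL_m(\FF_q)$. Let $\pi_0$ be a cuspidal representation of $G$, compactly induced from an extension of $\kappa\otimes\varrho$ to $E^\times J$. The group $E^\times J$ is transitive on the non-zero vectors, and it meets $\cM$ in $J\cap\cM$. The image of $J\cap\cM$ in $\GL_m(\FF_q)$ is the finite mirabolic subgroup, on which $\varrho$ is induced from $\ol\psi$. Hence
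$$\ind_{Q\cap\cM}^{\cM}\Psi\otimes\CC\cong\pi_0|_{\cM}\cong\ind_U^{\cM}\psi,$$
the second isomorphism being the theorem of Gelfand and Kazhdan \cite[Theorem 4.4]{BZ}. The endomorphism ring and the $(U,\psi)$-coinvariants of this representation are one-dimensional.

Put $Y=\ind_{\mu_n\times(Q\cap\cM)}^{\wt\cM}(\epsilon\otimes\Psi)$. By Mackey's formula, $\End(Y)$ and $\Wh(Y)$ are direct sums of terms which involve only pro-$p$ groups. Their ranks are therefore the same as in the linear case. So $\End(Y)=R_0$, and $\Wh(Y)$ is free of rank one and comes from a single double coset.

Put $Y'=\ind_{\mu_n\times U}^{\wt\cM}(\epsilon\otimes\psi)$. Then $\Hom_{\wt\cM}(Y',\cdot)\cong\Wh$, and evaluation at $1$ identifies $\Wh(Y')$ with $R_0$. This is proved as in \cite[\S3]{BZ}. A smooth representation of $\wt\cM$ is an equivariant sheaf on the dual of the unipotent radical. Extension by zero from the open orbit is fully faithful and left adjoint to restriction, and one iterates.

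An isomorphism $\Wh(Y)\cong R_0$ gives, by Frobenius reciprocity, a map from $Y$ to the smooth induction of $\epsilon\otimes\psi$. It lands in $Y'$ because only one double coset contributes. It induces a bijection on $\Wh=\Hom(Y',\cdot)$, so it has a section. As $\End(Y)=R_0$ has no non-trivial idempotent, $Y\cong Y'$. This proves Step 1.

\emph{Step 2: the injection $\Hom_Q(\Psi,\pi)\to\Hom_{Q\cap\cM}(\Psi,\pi)$ is bijective on $\Rep_\theta(\wt G)$.} Its cokernel is an exact functor of $\pi|_Q$, which commutes with direct sums and with extension of scalars. So we may take $\pi=I_\theta$. The cokernel is then a projective $R_0$-module, so we may take complex coefficients. By Mackey's formula, $I_\theta|_Q\cong(\ind_{J^1}^G\eta)|_Q$. We may therefore assume that $n=1$. It then suffices to treat the irreducible subquotients of $\ind_{J^1}^G\eta$.

Each of these is a subquotient of a product $\rho_1\times\dots\times\rho_s$ of cuspidal representations with the endo-class of $\theta$. Moreover $\Hom_{J^1}(\kappa,\rho_1\times\dots\times\rho_s)$ is parabolically induced from an irreducible cuspidal representation of a Levi subgroup of $\GL_m(\FF_q)$. For these two facts see \cite[\S5]{SZ} and \cite[\S5]{Ch}. So $\Hom_Q(\Psi,\rho_1\times\dots\times\rho_s)$ is one-dimensional. The space $\Wh(\rho_1\times\dots\times\rho_s)$ is also one-dimensional \cite[\S4]{BZ}. By Step 1 the cokernel vanishes on this product, and hence on its subquotients.
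\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Proposition \ref{propwhittaker}, $X_\theta$ represents $\Wh$. By Proposition \ref{prophecke} and Theorem \ref{thmdepthzero}, its endomorphism ring is the skein algebra, and it is free. The assertion on natural endomorphisms is Yoneda's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
An irreducible genuine representation which contains $\theta$ contains $\eta$, so it is a quotient of $I_\theta$. By Theorem \ref{thmmain} it is generic exactly when it is a quotient of $X_\theta$. As $X_\theta$ is finitely generated and projective, $\Hom(X_\theta,\cdot)$ matches its irreducible quotients with the simple modules over its endomorphism ring. This proves (1).

For (2), apply Proposition \ref{proplarge} to the quotient of $\ind_{\mu_n\times K^1}^{\wt H}\epsilon$ by the sum of all images of $X$. This quotient is generated by its $K^1$-fixed vectors, so it is zero. Hence the idempotent defining $X$ generates the unit two-sided ideal. By Proposition \ref{prophecke}, the same holds for the idempotent defining $X_\theta$ in $\End_{\wt G}(I_\theta)$. This gives the Morita equivalence. It also shows that every irreducible quotient of $I_\theta$ is a quotient of $X_\theta$, and so is generic.
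\end{proof}

\end{document}
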